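\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\Fk{{\mathcal F}_k}
\def\ord{\operatorname{ord}}
\def\Res{\operatorname{Res}}
\def\Supp{\operatorname{Supp}}

\begin{document}

\title{On the torsion locus of curves on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth curve of type $(k,k)$ on $\pp^1\times\pp^1$, with
$k\geq 3$, and let $\eta_C$ be the difference of the pencils cut out by
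the rulings. Artebani, Laface and Pirola proved that the extended
canonical ring of $C^{(2)}$ is finitely generated exactly when $\eta_C$
is torsion, that the order is then at least $k$, and that the components
of the torsion locus have dimension at least $4k-1$. We show that every
order $n\geq k$ occurs. We then bound from above the dimension of every
component. It is exactly $4k-1$ for all orders when $k\leq 8$, and for
all $k$ when the order is at most $k+2$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $k\geq 3$ and let $\Fk$ be the space of smooth complex curves of type
$(k,k)$ on the quadric $Q=\pp^1\times\pp^1$. It has dimension $k^2+2k$.
A curve $C\in\Fk$ has genus $g=(k-1)^2$ and carries the degree zero line
bundle $\eta_C=\Osh_C(1,-1)$. Write $\Delta$ and $K$ for the diagonal and
a canonical divisor of the symmetric square $C^{(2)}$. By a theorem of
Artebani, Laface and Pirola~\cite[Theorem 1]{ALP} the ring
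\[
 R(\Delta,K)=\bigoplus_{(a,b)\in\zz^2}H^0(C^{(2)},a\Delta+bK)
\]
is finitely generated precisely when $C$ lies in one of the closed subsets
\[
 \Fk[n]=\{C\in\Fk\,:\,\eta_C^{\otimes n}\cong\Osh_C\},\qquad n\geq 1.
\]
They give two lower bounds for these loci. The order of $\eta_C$ is at
least $k$, and each component of $\Fk[n]$ has dimension at least
$\dim\Fk-g=4k-1$. They also prove that the components of dimension $4k-1$,
taken for all $n$, are dense in $\Fk$~\cite[Theorem 2]{ALP}. This leaves
open which orders occur and how large a component can be. We answer the
first question completely.

\begin{introthm}\label{orders}
For $k\geq 3$ and $n\geq 1$ the following are equivalent.
\begin{enumerate}
\item There is a curve $C\in\Fk$ such that $\eta_C$ has order exactly $n$.
\item $n\geq k$.
\end{enumerate}
In this case $C$ can be chosen on a generically reduced component of
$\Fk[n]$ of dimension $4k-1$.
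\end{introthm}

Our main result concerns the second question. It applies to every
component, with no assumption of generality or reducedness.

\begin{introthm}\label{main}
Let $n\geq k\geq 3$ and let $Z$ be an irreducible component of $\Fk[n]$.
If $k\leq 8$ or $n\leq k+2$, then
\[
 \dim Z=4k-1.
\]
In all the remaining cases
\[
 4k-1\ \leq\ \dim Z\ \leq\
 k\cdot\min\bigl\{\,2\lceil k/4\rceil,\ n-k+2\,\bigr\}-1.
\]
\end{introthm}

Thus in genus $4,9,16,25,36$ and $49$ every component of the locus in
$\Fk$ where $R(\Delta,K)$ is finitely generated has the expected
dimension. For large $k$ no component has more than about half the
dimension of $\Fk$, whatever the order. We have neither proved nor
disproved the equality $\dim Z=4k-1$ when $k\geq 9$ and $n\geq k+3$;
Remark~\ref{open} describes the difficulty.

We do not know of earlier upper bounds of this kind, apart from the case
$n=k$ settled in~\cite[Section 2]{ALP}. The general results on Betti maps
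and on torsion loci of normal functions~\cite{ACZ,Ga,KT} give information
outside a proper closed subset, which may contain whole components of
$\Fk[n]$. The inequality of Fassina and Pirola~\cite{FP} is effective for
families of small codimension in $\mathcal M_g$. The condition
$\eta_C^{\otimes n}\cong\Osh_C$ is also satisfied by the spectral curves
of hyperbolic monopoles of charge $k$ and mass $(n-k)/2$. These curves,
which may be singular, depend on $4k-1$ real parameters~\cite{At};
see~\cite{Na} for their deformations and~\cite{NR} for explicit examples
with $k\leq 4$. This theory suggests Theorem~\ref{orders}, and our proof
smooths the spectral curve of the axially symmetric monopole~\cite{MNS},
although it uses no gauge theory.

To prove Theorem~\ref{main} we intersect the curves with an auxiliary
curve $D$. A component which is too large contains a one-parameter family
along which both $C\cap D$ and the values there of a trivialization of
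$\eta_C^{\otimes n}$ are constant. The limit of this family gives a
rational section of $\Osh_D(n,-n)$ with few zeros and poles. Moving $D$,
we glue these sections to one on $Q$, and we show that too few curves
admit such a section. Three ideas come from elsewhere. Restriction to an
anticanonical divisor has isotropic image, as in Donaldson and
Thomas~\cite{DT}. Deformations by multiples of a fixed form were used by
Voisin to study exceptional Noether--Lefschetz components~\cite{Vo}. The
gluing is a logarithmic version of the focal method of Chiantini and
Ciliberto for the lifting problem~\cite{CC}.

Section~\ref{sec:orders} contains the proof of Theorem~\ref{orders} and
Section~\ref{sec:small} the bound which depends on $n$. In
Section~\ref{sec:families} we construct the one-parameter family and study
its limit. In Section~\ref{sec:dim} we complete the proof of
Theorem~\ref{main}. Section~\ref{sec:ex} gives explicit equations for the
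order $k+1$ and discusses the open cases.

We work over $\cc$ and put $M=\Osh_Q(n,-n)$ and
$S_{a,b}=H^0(Q,\Osh_Q(a,b))$. A curve of type $(a,b)$ has degree $a+b$,
and a line is a curve of degree one. The classes of type $(1,0)$ and
$(0,1)$ are $H_1$ and $H_2$.

\section{Torsion of every order}\label{sec:orders}

We begin with the local equations of the torsion locus. Let
$C_0=\{F_0=0\}$ be a reduced curve of type $(k,k)$ on which $M$ is
trivial, so that $h^0(M|_{C_0})=1$ and $h^1(M|_{C_0})=g$. Near $C_0$ in
$|\Osh_Q(k,k)|$, the cohomology of $M$ on the universal curve is computed,
compatibly with base change, by a complex $\Osh\to\Osh^{g}$ whose map
vanishes at $C_0$. The zero scheme of these $g$ functions is the locus of
nearby curves on which $M$ is trivial. This gives the scheme structure of
$\Fk[n]$ and the bound $\dim Z\geq 4k-1$. The differential of the
equations at $C_0$ is the map
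\[
 \partial\colon S_{k,k}/\langle F_0\rangle\to H^1(C_0,\Osh_{C_0})
\]
which sends $G$ to the obstruction to extending the trivialization to the
curve $F_0+\varepsilon G=0$ over $\cc[\varepsilon]/(\varepsilon^2)$.

Now let $n\geq k$, let $\zeta$ be a primitive $n$-th root of unity and put
$u_i=\zeta^i$ for $1\leq i\leq k$. In affine coordinates $x,y$ on $Q$ take
\[
 F_0=\prod_{i=1}^k(y-u_ix)=x^kP(y/x),\qquad P(u)=\prod_{i=1}^k(u-u_i).
\]
Then $C_0$ is a union of $k$ distinct smooth curves of type $(1,1)$, which
meet only at $(0,0)$ and $(\infty,\infty)$.

\begin{proposition}\label{axial}
The bundle $M$ is trivial on $C_0$, and $H^0(\Osh_{C_0}(d,-d))=0$ for
$0<d<n$. The map $\partial$ is surjective and $\partial(1+x^ky^k)=0$.
\end{proposition}
\begin{proof}
The curve $C_0$ is covered by the affine charts $\{x,y\neq\infty\}$ and
$\{x,y\neq 0\}$. The transition function $(y/x)^d$ of $\Osh_Q(d,-d)$ takes
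the constant value $u_i^d$ on the $i$-th component. For $d=n$ this shows
that $M|_{C_0}$ is trivial. For any $d$, a section is given in the first
chart by a constant $c_i$ on each component. The $c_i$ must agree at
$(0,0)$ and the $u_i^dc_i$ must agree at $(\infty,\infty)$. If $0<d<n$,
then $u_1^d\neq u_2^d$ and the section is zero.

On the $i$-th branch of $F_0+\varepsilon G=0$, in the overlap of the
charts, we have
\[
 (y/x)^n=1-n\varepsilon\,\frac{G(x,u_ix)}{x^k\,u_iP'(u_i)}.
\]
The coefficient of $\varepsilon$ is a cocycle representing $\partial(G)$.
The sections of $\omega_{C_0}$ are the forms
$A\,dx/(\partial F_0/\partial y)$ with $A\in S_{k-2,k-2}$. Up to a
non-zero constant, the Serre pairing of such a form with $\partial(G)$ is
therefore
\[
 \langle G,A\rangle=\sum_{i=1}^k\frac{1}{u_iP'(u_i)^2}\,
 \Res_{x=0}\frac{(AG)(x,u_ix)}{x^{2k-1}}\,dx.
\]
Only the monomials of $AG$ of total degree $2k-2$ contribute. There are
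none if $G=1+x^ky^k$, so $\partial(1+x^ky^k)=0$.

Given $A\neq 0$, take $G=(xy)^{k-1}\bar A(1/x,1/y)$, where the bar
conjugates the coefficients. Computing the residues on the unit circle we
get
\[
 \langle G,A\rangle=\sum_{i=1}^k\frac{u_i^{k-2}}{P'(u_i)^2}
 \int_{|x|=1}|A(x,u_ix)|^2\,\frac{|dx|}{2\pi}.
\]
Since $(u_i-u_j)^2=-u_iu_j|u_i-u_j|^2$, we have
\[
 P'(u_i)^2=(-1)^{k-1}u_1\cdots u_k\cdot u_i^{k-2}\,|P'(u_i)|^2.
\]
Thus the coefficients of the $k$ integrals have the same argument. The
integrals are not all zero, because $F_0$ does not divide $A$. Hence
$\langle G,A\rangle\neq 0$, and $\partial$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orders}]
The implication $(1)\Rightarrow(2)$ is~\cite[Proposition 2.4]{ALP}. Let
$n\geq k$. By Proposition~\ref{axial} the scheme of curves on which $M$ is
trivial is smooth of dimension $4k-1$ near $C_0$, and it contains an
analytic arc
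\[
 F_t=F_0+t(1+x^ky^k)+O(t^2).
\]
The form $1+x^ky^k\in S_{k,k}$ does not vanish at the two singular points
of $C_0$. So the total space of this family is smooth near $C_0$, and
$C_t=\{F_t=0\}$ is smooth for small $t\neq 0$. By semicontinuity
$H^0(\Osh_{C_t}(d,-d))=0$ for $0<d<n$ and small $t$. Hence $\eta_{C_t}$
has order exactly $n$.
\end{proof}

\section{Torsion of small order}\label{sec:small}

Assume $n>k$ and let $V=H^1(Q,\Osh_Q(n-k,-n-k))$. For a non-zero form
$G\in S_{a,b}$ let $V_G\subseteq V$ be the kernel of the multiplication by
$G$. If $b<n+k$, the coboundary map identifies $V_G$ with the space of
sections of $\Osh_Q(n-k+a,b-n-k)$ on the curve $G=0$. In particular
$V_F=H^0(C,M|_C)$ when $F$ is the equation of a curve $C$ of type $(k,k)$.
We obtain a morphism
\[
 \xi\colon\Fk[n]\to\pp(V),\qquad \{F=0\}\mapsto V_F.
\]

\begin{lemma}\label{coprime}
Let $G\in S_{a,b}$ be irreducible, with $b<n$. If $G$ does not divide
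$F\in S_{k,k}$, then $V_G\cap V_F=0$.
\end{lemma}
\begin{proof}
Write $v\in V_G\cap V_F$ as the coboundary of a section $\sigma$ on the
curve $G=0$. The coboundary of $F\sigma$ is $Fv=0$, so $F\sigma$ extends
to a section of $\Osh_Q(n+a,b-n)$. This bundle has no non-zero sections.
The curve is integral and $F$ does not vanish identically on it, so
$\sigma=0$.
\end{proof}

\begin{proposition}\label{small}
The variety $\Fk[k+1]$ is irreducible and $\xi$ maps it birationally to
$\pp^{4k-1}$. If $n\geq k+2$, then $\dim\Fk[n]\leq k(n-k+2)-1$.
\end{proposition}
\begin{proof}
Lemma~\ref{coprime}, applied to two curves of $\Fk[n]$, shows that $\xi$
is injective. If $n=k+1$, then $\dim V=4k$. The variety $\Fk[k+1]$ is not
empty by Theorem~\ref{orders}. Each of its components has dimension at
least $4k-1$, hence dominates $\pp(V)$. The first statement follows from
injectivity.

Let $n\geq k+2$. The union $W$ of the spaces $\pp(V_F)$, over all non-zero
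$F\in S_{k,k}$, is closed in $\pp(V)$ and contains the image of $\xi$.
Choose an irreducible $G\in S_{1,n-1}$. Since $n-1>k$, it divides no
non-zero element of $S_{k,k}$. So $\pp(V_G)$ is disjoint from $W$ by
Lemma~\ref{coprime}. Its codimension is at most
\[
 h^1(Q,\Osh_Q(n-k+1,-k-1))=k(n-k+2),
\]
and therefore $\dim W<k(n-k+2)$.
\end{proof}

\section{Families with fixed boundary}\label{sec:families}

In this section and the next we put
\[
 l=\max\{2,\lceil k/4\rceil\},\qquad L=\Osh_Q(l,l),\qquad
 w(\mu)=\lceil\, l|\mu|/n\,\rceil\quad(\mu\in\zz).
\]
Thus $2\leq l<k\leq 4l$, and $w(\mu)\geq 1$ if $\mu\neq 0$. We use the
same letter for a curve $D\in|L|$ and for its equation.

Throughout this section $Z$ is a component of $\Fk[n]$, with its reduced
structure, such that $\dim Z\geq 2kl$. Let $\widehat Z\to Z$ be the
$\cc^*$-bundle of pairs $(C,\phi)$, where $\phi$ is a nowhere vanishing
section of $M|_C$. We fix one such pair, an equation $F$ of $C$, and a
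smooth curve $D\in|L|$ transversal to $C$. The set $C\cap D$ has $2kl$
points.

\begin{lemma}\label{isotropic}
There is an irreducible curve in $\widehat Z$ through $(C,\phi)$ along
which the intersection with $D$, and the values of the trivialization at
the intersection points, are constant.
\end{lemma}
\begin{proof}
Let $Y\to Q$ be the complement of the zero section in $M$ and let $Y_D$ be
the preimage of $D$. A point of $\widehat Z$ is a complete curve in the
threefold $Y$. On the open set where this curve is transversal to $Y_D$,
intersection with $Y_D$ defines a morphism $\rho$ to the symmetric product
$Y_D^{(2kl)}$. Since $\widehat Z$ is irreducible of dimension greater than
$2kl$, it suffices to show that $d\rho$ has rank at most $2kl$ at a
general point. Then every component of every fiber of $\rho$ has positive
dimension.

Let $\Gamma\subseteq Y$ correspond to a general point. The canonical
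bundle of $Y$ is the pull-back of $\Osh_Q(-2,-2)$. Choose
$A\in S_{l-2,l-2}$ with no zero on $\Gamma\cap Y_D$. Then $A/D$ defines a
$3$-form $\omega$ on $Y$ with a simple pole along $Y_D$, whose residue
$\omega_D$ is non-degenerate at the points of $\Gamma\cap Y_D$. Two
tangent vectors to $\widehat Z$ give sections $v,v'$ of $N_{\Gamma/Y}$.
At $p\in\Gamma\cap Y_D$ we have $N_{\Gamma/Y,p}\cong T_pY_D$, and the
$v(p)$ are the components of $d\rho(v)$. Contracting $\omega$ with $v$ and
$v'$ gives a meromorphic $1$-form on $\Gamma$, and the residue theorem
says that
\[
 \sum_{p\in\Gamma\cap Y_D}\omega_D(v(p),v'(p))=0.
\]
So the image of $d\rho$ is isotropic in a symplectic space of dimension
$4kl$.
\end{proof}

\subsection{A model of the family}
Let $T$ be the smooth projective model of the curve given by
Lemma~\ref{isotropic}. We normalize the equation of the family so that its
restriction to $D$ is $F|_D$. For $1\leq i\leq k/l$ choose a complement
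$U_i$ of the multiples of $D$ in $S_{k-il,k-il}$. The equation can then be
written as
\[
 F_T=F+\sum_{i\geq 1}A_iD^i,\qquad A_i\in U_i\otimes\cc(T).
\]
The trivializations define a rational section $\Phi$ of $M$ on the total
space, with constant value $\phi(p)$ at each $p\in C\cap D$. A
trivialization on a fixed curve is determined by one of its values, so the
$A_i$ are not all constant.

For $b\in T$ let $m_{i,b}\geq 0$ be the order of the pole of $A_i$ at $b$,
and put
\[
 m_b=\max_i m_{i,b},\qquad e_b=\max_i\frac{m_{i,b}}{i},\qquad
 m=\sum_b m_b,\qquad e=\sum_b e_b.
\]
After replacing $T$ by a finite cover we assume that all the $e_b$ are
integers. We call $b$ a \emph{pole} if $e_b>0$; there is at least one. For
a pole $b$ let $r_b$ be the largest $i$ with $m_{i,b}=ie_b$. Then
\begin{equation}\label{mre}
 m_b\geq r_be_b.
\end{equation}
Observe that $m$ is the degree of the pull-back of the hyperplane class
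under $T\to|\Osh_Q(k,k)|$.

Let $\mathfrak e=\sum e_b\,b$ and let $\mathcal P$ be the blow-up of
$Q\times T$ along $D\times\mathfrak e$. The pull-back of
$D\times T-Q\times\mathfrak e$ is $D'-Q'$, where $D'$ and $Q'$ are
disjoint effective Cartier divisors. If $t$ is a local parameter at $b$,
they are the zeros and the poles of $z=D/t^{e_b}$. Let
$X_0\subseteq\mathcal P$ be the closure of the family and let $X\to X_0$
be a resolution which is an isomorphism over the smooth locus. On $X$ we
denote by $\Sigma$ and $\Theta$ the pull-backs of $D'$ and $Q'$, by $\Xi$
the divisor of $\Phi$, and by $\mathfrak f$ the class of a fiber over $T$.
We omit pull-backs from $Q$ in the notation. The map $X\to Q$ has degree
$m$, and
\begin{equation}\label{classes}
 \Sigma-\Theta\equiv L-e\,\mathfrak f,\qquad \Xi\equiv M.
\end{equation}

Over a neighbourhood of a pole $b$, the open set $\mathcal P\setminus Q'$
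is the smooth threefold $D=t^{e_b}z$. Its fiber over $b$ is the total
space of $L|_D$. The fiber of $X_0\setminus Q'$ over $b$ is the curve
\begin{equation}\label{limit}
 F|_D+a_1z+\dots+a_{r_b}z^{r_b}=0,
\end{equation}
where $a_i$ is the restriction to $D$ of $(t^{ie_b}A_i)(b)$. By the choice
of the $U_i$ we have $a_{r_b}\neq 0$.

\begin{lemma}\label{unit}
The surface $X_0\setminus Q'$ is normal. The divisor $\Sigma$ is a sum of
$2kl$ sections, contracted in $Q$ to the points of $C\cap D$. The support
of $\Xi$ is contained in that of $\Theta$.
\end{lemma}
\begin{proof}
Since $F|_D$ has simple zeros, each fiber of $X_0\to T$ meets $D'$
transversally in $2kl$ smooth points, one over each $p\in C\cap D$. They
form sections $\sigma_p$, and $\Sigma=\sum\sigma_p$.

We claim that every component of a fiber of $X_0\setminus Q'$ meets $D'$.
Away from the poles this holds because $D$ is ample. At a pole, a
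component of~\eqref{limit} either is a fiber of $L|_D$, and the claim is
clear, or dominates $D$. In the second case $z$ is a rational section of a
line bundle of positive degree on its smooth projective model, so it has a
zero.

Hence the fibers of $X_0\setminus Q'$ are reduced. The general fiber is
smooth, so $X_0\setminus Q'$ is a hypersurface with isolated singularities
in a smooth threefold, and it is normal. The divisor of $\Phi$ is
vertical. Near $\sigma_p(b)$ the section $\Phi$ is thus a unit times a
power of $t$. The exponent is zero, because $\Phi$ equals $\phi(p)\neq 0$
along $\sigma_p$. By the claim $\Phi$ has no zeros or poles in codimension
one on $X_0\setminus Q'$, and by normality it is a unit there.
\end{proof}

\subsection{The limit curve}
We now use the intersection form of $X$ to find a pole where the
equation~\eqref{limit} is linear in $z$.

\begin{lemma}\label{inequality}
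The divisors $n\Theta\pm l\,\Xi$ are effective, and $2lm\leq ke$. If
equality holds, each connected component of $\Supp\Theta$ is mapped into a
line of $Q$.
\end{lemma}
\begin{proof}
The divisor $\Theta$ is vertical and disjoint from $\Sigma$, so it
contains no whole fiber. By Zariski's lemma~\cite[Lemma III.8.2]{BHPV} the
intersection form on its components is negative definite. The divisors
$V_1=n\Theta-l\,\Xi$ and $V_2=n\Theta+l\,\Xi$ are supported on $\Theta$ by
Lemma~\ref{unit}. For a component $W$ of $\Theta$, the
relations~\eqref{classes} give $\Theta\cdot W=-L\cdot W$ and
\begin{equation}\label{antinef}
 V_1\cdot W=-2nl\,H_1\cdot W\leq 0,\qquad
 V_2\cdot W=-2nl\,H_2\cdot W\leq 0.
\end{equation}
By the negativity lemma~\cite[Lemma 3.41]{KM}, on each connected component
of $\Supp\Theta$ the coefficients of $V_i$ are either all zero or all
positive. So $V_1,V_2$ are effective and $V_1\cdot V_2\leq 0$.

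On $X$ we have $L^2=2l^2m$, $\Xi^2=-2n^2m$, $L\cdot\mathfrak f=2kl$ and
$L\cdot\Sigma=0$. Intersecting~\eqref{classes} with $L$ we get
$\Theta^2=-L\cdot\Theta=2l^2m-2kle$. Therefore
\[
 V_1\cdot V_2=n^2\Theta^2-l^2\,\Xi^2=2n^2l\,(2lm-ke),
\]
which proves the inequality.

If equality holds, then $H_2\cdot V_1=0$ by~\eqref{antinef}. Let $\Omega$
be a connected component of $\Supp\Theta$. If $V_1$ has positive
coefficients on $\Omega$, then $H_2\cdot\Omega=0$. Otherwise $V_1$ is zero
on $\Omega$, and $H_1\cdot\Omega=0$ by~\eqref{antinef}. In both cases a
projection of $Q$ contracts $\Omega$ to a point.
\end{proof}

\begin{lemma}\label{linear}
There is a pole $b$ with $r_b=1$.
\end{lemma}
\begin{proof}
Suppose not. By~\eqref{mre} and Lemma~\ref{inequality} we have
$4le\leq 2lm\leq ke$. Since $k\leq 4l$, we get $k=4l$ and $2lm=ke$, and
every pole has $r_b=2$ and $m_b=2e_b$.

Fix a pole $b$. Near $Q'$ the threefold $\mathcal P$ has equation
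$t^{e_b}=Ds$, where $s=1/z$. The expression
\[
 s^2F_T=s^2F+s\,t^{e_b}A_1+\sum_{i\geq 2}t^{2e_b}A_iD^{i-2}
\]
is regular there. Since $a_2\neq 0$, it vanishes identically on neither of
the components $s=0$ and $D=0$ of the fiber over $b$. So it is an equation
of $X_0$, and $X_0$ is a local complete intersection. Moreover the support
of $X_0\cap Q'$ over $b$ is identified with that of a curve of type
$(2l,2l)$ in $Q$. By Lemma~\ref{inequality} this curve is a union of
lines. Let $q$ be the intersection point of two of them, $\ell_1$ and
$\ell_2$, belonging to different rulings.

An analytic branch of $X_0$ at $q$ corresponds to a point of the
normalization, whose preimage in $X$ is connected. The intersection of the
branch with $Q'$ is therefore a curve germ which lies in the image of a
single connected component of $\Supp\Theta$. By Lemma~\ref{inequality} it
is the germ of exactly one of $\ell_1,\ell_2$. Both cases occur. Distinct
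branches meet only inside $Q'$, since $X_0\setminus Q'$ is normal. So the
branches containing $\ell_1$ meet those containing $\ell_2$ only at $q$.
This contradicts Hartshorne's theorem that the punctured spectrum of a
local ring of depth at least two is connected~\cite{Ha}, applied to the
completed local ring of $X_0$ at $q$.
\end{proof}

\begin{proposition}\label{boundary}
There are a non-zero rational section $\psi_D$ of $M|_D$ and an integer
$\beta\geq 0$ such that $\psi_D(p)=\phi(p)$ for at least $2kl-\beta$
points $p\in C\cap D$, and
\begin{equation}\label{few}
 \beta+\sum_{q\in D}w(\ord_q\psi_D)\leq 2l(k-l).
\end{equation}
\end{proposition}
\begin{proof}
Take a pole $b$ with $r_b=1$. The curve~\eqref{limit} is $F|_D+a_1z=0$,
where $a_1$ is a non-zero section of a line bundle of degree $2l(k-l)$.
Let $\beta$ be the number of points of $C\cap D$ where $a_1$ vanishes. The
graph of $z=-F/a_1$ gives a curve $W_0\subseteq X$, not contained in
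$\Theta$, which maps birationally, hence isomorphically, to $D$. Put
$\psi_D=\Phi|_{W_0}$.

If $p\in C\cap D$ and $a_1(p)\neq 0$, then $\sigma_p(b)\in W_0$ and so
$\psi_D(p)=\phi(p)$. The divisor $\Theta|_{W_0}$ is the polar divisor of
$F/a_1$, and it has degree $2l(k-l)-\beta$. The divisor of $\psi_D$ is
$\Xi|_{W_0}$. Since $n\Theta\pm l\,\Xi$ are effective, the coefficient of
$\Theta|_{W_0}$ at a point $q$ is at least $w(\ord_q\psi_D)$. Summing over
$q$ gives~\eqref{few}.
\end{proof}

\section{Dimension of the torsion locus}\label{sec:dim}

We say that $C\in\Fk$ is \emph{special} if there is a rational section
$\psi$ of $M$ on $Q$ with the following two properties. First, the divisor
of $\psi$ does not contain $C$, and the rational section $\psi|_C$ has no
zeros or poles. Second, if this divisor is $\sum\mu_iB_i$, with the $B_i$
distinct and irreducible and $\mu_i\neq 0$, then
\begin{equation}\label{special}
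 \sum_i w(\mu_i)\deg B_i\leq 2k-2l.
\end{equation}

\begin{proposition}\label{lifting}
If $Z$ is a component of $\Fk[n]$ with $\dim Z\geq 2kl$, then every curve
of $Z$ is special.
\end{proposition}
\begin{proof}
Fix $(C,\phi)\in\widehat Z$. For a general $D\in|L|$,
Proposition~\ref{boundary} gives a section $\psi_D$, with zeros and poles
$q_i$, and $2kl-\beta>0$ points $p_j\in C\cap D$ where it agrees with
$\phi$. By~\eqref{few} there are finitely many possibilities for $\beta$
and for the orders at the $q_i$. For each of them the tuples
$(D,(q_i),(p_j))$ which occur form a constructible set, and the tuple
determines $\psi_D$. One of these sets dominates $|L|$. Cutting and
shrinking it, we find an \'etale map $U\to|L|$, with $U$ irreducible, and
the following data on the family of smooth curves $\mathcal D\to U$. There
are disjoint sections $q_i,p_j$ and a rational section $\Psi$ of $M$. The
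divisor of $\Psi$ is supported on the $q_i$, we have $\Psi=\phi$ along the
$p_j$, and on each fiber $\Psi$ satisfies~\eqref{few}. We also assume that
all the fibers are transversal to $C$.

The evaluation map $\epsilon\colon\mathcal D\to Q$ is smooth. The
restriction of its relative tangent bundle to a fiber $D$ is
\[
 \mathcal K=\ker\bigl(H^0(D,L|_D)\otimes\Osh_D\to L|_D\bigr).
\]
This bundle has degree $-2l^2$, rank at least two, and no non-zero
sections. Since $\epsilon^*M$ is trivial on the fibers of $\epsilon$, the
derivative of $\log\Psi$ along these fibers is well defined. It has at
most simple poles along the $q_i$. It vanishes along $p_j$, because
$p_j(U)$ is open in $\epsilon^{-1}(C)$ and $\Psi=\epsilon^*\phi$ there. On
$D$ it therefore gives a homomorphism
\[
 \theta\colon\mathcal K\to\Osh_D\Bigl(\sum q_i-\sum p_j\Bigr).
\]
By~\eqref{few} the target has degree at most
$(2l(k-l)-\beta)-(2kl-\beta)=-2l^2$. If $\theta\neq 0$, its kernel is a
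non-zero subbundle of a trivial bundle and has non-negative degree. Such a
subbundle is trivial, contrary to $H^0(\mathcal K)=0$. Hence $\theta=0$.

Thus $\Psi$ is locally constant on the fibers of $\epsilon$, and the
closure of its image in the total space of $M$ is an irreducible surface
$\mathcal S$ dominating $Q$. By Bertini's theorem~\cite[Theorem 3.3.1]{La}
the preimage in $\mathcal S$ of a general $D\in|L|$ is an irreducible
curve. It contains the graph of $\psi_D$, so $\mathcal S\to Q$ is
birational. This means that $\Psi=\epsilon^*\psi$ for a rational section
$\psi$ of $M$. The point $p_1$ moves in a dense subset of $C$, so
$\psi|_C=\phi$. Finally a general $D$ meets each component $B_i$ of the
divisor of $\psi$ transversally, at $l\deg B_i$ points which lie on no
other component. So~\eqref{few} implies~\eqref{special}.
\end{proof}

\begin{proposition}\label{count}
The special curves lie in a closed subset of $\Fk$ of dimension at most
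$2kl-1$.
\end{proposition}
\begin{proof}
Let $C=\{F=0\}$ be special and let $B=\sum B_i$ have type $(b_1,b_2)$.
Then $b_1,b_2\geq 1$ and $b_1+b_2\leq 2k-2l$. By~\eqref{special} there are
finitely many possibilities for the $\mu_i$ and the types of the $B_i$,
and we fix one. At each point $p\in C$ we have
\begin{equation}\label{balance}
 \sum_i\mu_i\,(B_i\cdot C)_p=0.
\end{equation}
In particular $C$ meets $B_i$ only at points of the other components of
$B$. Given $B$, there are thus finitely many possibilities for $F|_{B_i}$
up to a scalar. These restrictions determine $F$ up to a multiple of the
equation of $B$. Writing $h^0(A)$ for $h^0(Q,\Osh_Q(A))$, we see that $F$
depends on at most
\[
 \delta=\sum_i h^0(B_i)+h^0(C-B)
\]
parameters. It suffices to prove that $\delta\leq 2kl$.

For effective divisors on $Q$ we have
$h^0(A+A')=h^0(A)+h^0(A')+A\cdot A'-1$. A reduced curve of type $(a,b)$
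with $a,b\geq 1$ is connected. Adding its components $A_i$ one at a time,
each meeting the union of the previous ones, we get
\begin{equation}\label{sum}
 \sum_i h^0(A_i)\leq(a+1)(b+1).
\end{equation}

Exchanging the rulings we assume $b_1\geq b_2$, so that $b_2<k$. After
renumbering, and possibly inverting $\psi$, we assume $\mu_1\geq|\mu_i|$
for all $i$. Now $\psi$ has type $\pm(n,-n)$. Let $B_-$ be the sum of the
$B_i$ with $\mu_i<0$. By~\eqref{balance} we have
$(B_-\cdot C)_p\geq(B_1\cdot C)_p$ for all $p\in C$. Since $C$ is smooth,
\[
 (B_1\cdot B_-)_p\geq\operatorname{length}_p(B_1\cap B_-\cap C)
 =\min\{(B_1\cdot C)_p,(B_-\cdot C)_p\}=(B_1\cdot C)_p.
\]
If $B_1$ has type $(c_1,c_2)$, summing over $p$ gives
\begin{equation}\label{max}
 B_1\cdot(B-B_1)\geq B_1\cdot B_-\geq k(c_1+c_2).
\end{equation}
If $c_1=0$, then $B_1$ is a line and~\eqref{max} says that $B_-$ has first
degree at least $k$. So the following cases cover all possibilities. We
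use $k\leq 4l$ and $l\geq 2$ throughout.

\emph{Case 1: $c_1\geq 1$.} From~\eqref{max} we get
$c_2(b_1-k-2c_1)\geq c_1(k-b_2)>0$, so $b_1\geq k+3$. Then $h^0(C-B)=0$,
and by~\eqref{sum}
\[
 \delta\leq(b_1+1)(b_2+1)\leq(k+4)(k-2l-2)=2kl-8-(4l-k)(k+2)<2kl.
\]

\emph{Case 2: $c_1=0$ and $b_1>k$.} Again $h^0(C-B)=0$. If $b_2=1$, then
$B$ is a union of lines and $\delta=2(b_1+b_2)<4k\leq 2kl$. Otherwise we
apply~\eqref{sum} to $B-B_1$ and find
\[
 \delta\leq(b_1+1)b_2+2\leq(k+2)(k-2l-1)+2=2kl-(4l-k)(k+1)\leq 2kl.
\]

\emph{Case 3: $c_1=0$ and $b_1=k$.} Then $B_-$ has type $(k,d)$ for some
$d\geq 0$, and the components with $\mu_i>0$ are $h$ lines of type
$(0,1)$. We have $h+d=b_2\leq k-4$ and $h^0(C-B)=k-h-d+1$. If $d=0$, then
\[
 \delta=2k+2h+(k-h+1)<4k\leq 2kl.
\]
Suppose $d>0$. The first degree of $\psi$ is negative, so $\psi$ has type
$(-n,n)$. Looking at the second degree, we see that the sum of the
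positive $\mu_i$ is greater than $n$. The sum of the corresponding
$w(\mu_i)$ is then greater than $l$, hence at least $3$.
Now~\eqref{special} gives $d\leq k-2l-3\leq 2l-3$. Applying~\eqref{sum} to
$B_-$ we get
\[
 \delta\leq(k+1)(d+1)+2h+(k-h-d+1)=k(d+2)+h+2\leq 2kl.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound was recalled in Section~\ref{sec:orders}. By
Propositions~\ref{lifting} and~\ref{count} no component has dimension
$2kl$ or more. So $\dim Z\leq 4k-1$ for $k\leq 8$, and
$\dim Z\leq 2k\lceil k/4\rceil-1$ for $k\geq 9$. If $n=k$, then $\Fk[n]$
is the grid family, which has dimension $4k-1$
by~\cite[Propositions 2.2 and 2.4]{ALP}. Proposition~\ref{small} gives
$\dim Z=4k-1$ for $n=k+1$ and $n=k+2$, and the bound $k(n-k+2)-1$ for
larger $n$.
\end{proof}

In genus four this sharpens the dimension statement
of~\cite[Corollary 4.3]{ALP}.

\begin{corollary}
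The locus in $\mathcal M_4$ of non-hyperelliptic curves whose two $g^1_3$
differ by a point of order exactly $n$ is non-empty and of pure dimension
$5$ for every $n\geq 3$.
\end{corollary}
\begin{proof}
The order of $\eta_C$ is locally constant on $\mathcal F_3[n]$. So the
locus is the image of a union of components of $\mathcal F_3[n]$. This
union is not empty by Theorem~\ref{orders}, and each component has
dimension $11$ by Theorem~\ref{main}. The fibers of
$\mathcal F_3\to\mathcal M_4$ are the orbits of $\operatorname{Aut}(Q)$,
which have dimension $6$.
\end{proof}

\section{Examples and remarks}\label{sec:ex}

\begin{example}
Let $n=k+1$. An element of $V=H^1(Q,\Osh_Q(1,-2k-1))$ is a sequence
$v=(v_0,\dots,v_{2k-1})$ of polynomials of degree at most one in $x$. It
is annihilated by $F=\sum f_j(x)y^j$ if and only if $\sum_jf_jv_{i+j}=0$
for $0\leq i<k$. By Proposition~\ref{small} and Cramer's rule, for general
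$v$ the equation
\[
 \det\begin{pmatrix}
 1&y&\cdots&y^k\\
 v_0&v_1&\cdots&v_k\\
 \vdots&\vdots&&\vdots\\
 v_{k-1}&v_k&\cdots&v_{2k-1}
 \end{pmatrix}=0
\]
defines a smooth curve $C$ with $\eta_C$ of order $k+1$, and the general
curve of $\Fk[k+1]$ has this form. In particular the curves defined over
$\qq$ are Zariski dense in $\Fk[k+1]$.
\end{example}

\begin{remark}\label{open}
For $k\geq 9$ and $l=2$ the inequality of Lemma~\ref{inequality} no longer
excludes that $r_b\geq 2$ at every pole. Any proof of the expected
dimension for all $k$ must rule out the following related situation.
Suppose that $M$ is trivial on a surface
\[
 F+A_1z+\dots+A_rz^r=0,\qquad A_i\in S_{k-ia,k-ia},\quad A_r\neq 0,
\]
in the total space of $\Osh_Q(a,a)$, where $a,r\geq 1$ and $\{F=0\}$
belongs to $\Fk$. Pull the equation back by a product of two general maps
$\pp^1\to\pp^1$ of degree $d$, and substitute for $z$ a general form of
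$S_{da,da}$. The result is a curve of $\mathcal F_{dk}[dn]$, and each
equation comes from at most $r$ forms. So
$\dim\mathcal F_{dk}[dn]\geq(da+1)^2-1$ for all $d$. A single such surface
would thus show that the quadratic growth in $k$ of the bound in
Theorem~\ref{main} cannot be avoided. We do not know whether one exists.
\end{remark}

\end{document}
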